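\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}

\title[A Short Proof of the Second-Moment Dichotomy]{A Short Proof of the Second-Moment Dichotomy for Risk-Monotone Additive Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60A10; Secondary 60E15}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Whitmeyer's theorem that an additive, convex-order monotone statistic on centered laws with finite \(p\)th moment vanishes if \(1\leq p<2\) and is proportional to the variance if \(p\geq2\). One inequality for sums of dependent risks reduces both cases to bounded risks.
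\end{abstract}

\maketitle

Additivity of a statistic is a hypothesis about independent risks. Together with monotonicity in convex order, it also controls dependent ones. If \(R\) has both properties, then
\[
R(U+V)\leq R(aU)+R(bV)\qquad\left(a,b>1,\ \tfrac1a+\tfrac1b=1\right)
\]
for centered \(U\) and \(V\) with any joint law.

We use this inequality to reprove, at full strength, Whitmeyer's classification \cite{W} of such statistics on laws with finite \(p\)th moment. His theorem answers a question of Fritz, Mu, and Tamuz \cite{FMT}, and it extends the characterization of mean-variance preferences that Pomatto, Strack, and Tamuz \cite{PST} obtained when all moments are finite. His proof is the only earlier one we know. It imports the background-risk theorem of \cite{PST} for bounded risks, and then uses separate constructions for the lower bound, the upper bound, and the range \(p<2\). Here the inequality above replaces those three constructions, and a Taylor expansion replaces the imported theorem.

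Several ingredients are borrowed. Treating bounded risks first and summing infinitely many small independent risks (our Lemma~\ref{lem:small}) come from \cite{W}, and there is a related argument for the usual stochastic order in \cite[Section~3]{FMT}. Canceling a common background risk and comparing many independent copies come from \cite[Proposition~1]{PST}. Laplace background risks are used to rank gambles with different means by Tarsney \cite{T}, by Mu, Pomatto, Strack, and Tamuz \cite{MPST}, and in \cite{FMT}. The proof of the displayed inequality is a convexity argument of the kind familiar from symmetrization and decoupling \cite{dlPG}. Our contribution is its use in this problem, along with the direct treatment of bounded risks.

\section{Setup and statements}

Let \(1\leq p<\infty\). We denote by \(\mathcal P^p\) the Borel probability laws on \(\mathbf R\) with finite \(p\)th absolute moment, and by \(\mathcal P^p_0\) those that are centered, that is, have mean zero. A random variable is in \(L^p_0\) if its law is in \(\mathcal P^p_0\). A function of laws is applied to a random variable through its law, and probability spaces are enlarged whenever independent variables are needed.

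For integrable \(X\) and \(Y\), the convex order \(X\cx Y\) means that \(\E[\varphi(X)]\leq\E[\varphi(Y)]\) for all convex \(\varphi\colon\mathbf R\to\mathbf R\) of at most linear growth. When the means agree, it suffices to check the functions \(\varphi(x)=(x-t)_+\), \(t\in\mathbf R\).\footnote{This is the textbook stop-loss criterion \cite[Theorem~3.A.1]{SS}. A convex \(\varphi\) is an increasing limit of maxima of finitely many affine functions. Each such maximum is an affine function plus a nonnegative combination of functions \((x-t)_+\), and monotone convergence finishes the proof.}

\begin{assumption}\label{ass}
The map \(R\colon\mathcal P^p_0\to\mathbf R\) is \emph{additive}, meaning \(R(X+Y)=R(X)+R(Y)\) for independent \(X\) and \(Y\), and \emph{monotone}, meaning \(R(X)\leq R(Y)\) when \(X\cx Y\).
\end{assumption}

\begin{theorem}[Whitmeyer {\cite[Theorem~1]{W}}]\label{thm}
For \(1\leq p<2\), Assumption~\ref{ass} holds if and only if \(R=0\). For \(2\leq p<\infty\), it holds if and only if \(R=c\Var\) for some \(c\geq0\).
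\end{theorem}

Two consequences, also from \cite{W}, cover laws with arbitrary means. In both, the variance term is to be omitted when \(p<2\).

\begin{corollary}\label{cor:full}
A map \(\Phi\colon\mathcal P^p\to\mathbf R\) is additive and monotone if and only if \(\Phi(X)=h(\E[X])+c\Var(X)\) for some \(c\geq0\) and some \(h\colon\mathbf R\to\mathbf R\) with \(h(x+y)=h(x)+h(y)\) for all \(x,y\).
\end{corollary}

\begin{corollary}\label{cor:ce}
A map \(C\colon\mathcal P^p\to\mathbf R\) is additive, nonincreasing in convex order, and equal to \(x\) at each constant \(x\) if and only if \(C(X)=\E[X]-c\Var(X)\) for some \(c\geq0\).
\end{corollary}

\section{Proof intuition}

\emph{Bounded risks.} Averaging a convex test function over a wide Laplace noise makes its second derivative nearly constant, in ratio, on a given bounded interval, uniformly over test functions. The averaged function is then nearly quadratic there, so it ranks centered risks by variance, as in the Arrow--Pratt approximation. Additivity cancels the noise, and \(R=c\Var\) on bounded risks follows.

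\emph{Splitting off the tail.} Any risk in \(L^p_0\) is a bounded risk plus a remainder that is small in \(L^p\). The two pieces are dependent, so additivity does not apply, but the opening inequality does. We put a factor \(a\) close to \(1\) on the main piece and the large factor \(b\) on the remainder.

\emph{Small risks.} The large factor does no harm, because \(R\) is continuous at zero. Otherwise a convergent sum of small independent risks would have infinite value.

Since a risk and its truncation can exchange roles in the inequality, we get upper and lower bounds together: \(R(X)\) is the limit of \(c\Var\) along the truncations of \(X\). This holds for every \(p\). The dichotomy appears only at the end, where a single risk of infinite variance forces \(c=0\).

\section{Proof of the dichotomy}

Assumption~\ref{ass} is in force in the three lemmas. Additivity gives \(R(0)=0\), and Jensen's inequality gives \(0\cx X\) for \(X\in L^p_0\). Hence \(R\geq0\). Let \(c\geq0\) be the value of \(R\) at a fair sign, a variable equal to \(\pm1\) with probability \(1/2\) each.

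\begin{lemma}\label{lem:bounded}
If \(X\) is bounded and centered, then \(R(X)=c\Var(X)\).
\end{lemma}

\begin{proof}
We first show that, for centered \(X\) and \(Y\) with values in some interval \([-M,M]\),
\begin{equation}\label{eq:order}
\Var(X)<\Var(Y)\quad\Longrightarrow\quad R(X)\leq R(Y).
\end{equation}
Choose \(r>0\) with \(e^{rM}\Var(X)\leq e^{-rM}\Var(Y)\). Let \(Z\in L^p_0\) be independent of \((X,Y)\), with density \(g(z)=\frac r2e^{-r|z|}\). Fix \(t\in\mathbf R\) and put \(\psi(x)\coloneqq\E[(x+Z-t)_+]\). Then \(\psi'(x)=\operatorname{P}(Z>t-x)\), and \(\psi''(x)=g(t-x)\) lies between \(e^{-rM}g(t)\) and \(e^{rM}g(t)\) for \(|x|\leq M\). In Taylor's formula at \(0\) the linear term has mean zero, so
\[
\E[\psi(X)]-\psi(0)\leq\tfrac12g(t)e^{rM}\Var(X)\leq\tfrac12g(t)e^{-rM}\Var(Y)\leq\E[\psi(Y)]-\psi(0).
\]
Since \(t\) is arbitrary, \(X+Z\cx Y+Z\). Thus \(R(X)+R(Z)\leq R(Y)+R(Z)\), which proves \eqref{eq:order}.

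Now let \(X\) be bounded and centered with variance \(v>0\); the case \(v=0\) is \(R(0)=0\). A sum of \(n\) independent copies of \(X\) has variance \(nv\). Comparing it through \eqref{eq:order} with sums of \(\lceil nv\rceil-1\) and of \(\lfloor nv\rfloor+1\) independent fair signs gives
\[
c(nv-1)\leq nR(X)\leq c(nv+1).
\]
Divide by \(n\) and let \(n\to\infty\).
\end{proof}

\begin{lemma}\label{lem:split}
Let \(a,b>1\) satisfy \(1/a+1/b=1\). For \(U,V\in L^p_0\) with any joint law, \(R(U+V)\leq R(aU)+R(bV)\).
\end{lemma}

\begin{proof}
Let \(S\coloneqq aU'+bV'\), where \(U'\) and \(V'\) are independent and have the laws of \(U\) and \(V\). Then \(\E[S\mid U']=aU'\) and \(\E[S\mid V']=bV'\). For convex \(\varphi\) of at most linear growth, convexity and then conditional Jensen's inequality give
\[
\E[\varphi(U+V)]\leq\tfrac1a\E[\varphi(aU)]+\tfrac1b\E[\varphi(bV)]\leq\E[\varphi(S)].
\]
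Hence \(R(U+V)\leq R(S)=R(aU)+R(bV)\).
\end{proof}

\begin{lemma}\label{lem:small}
If \(T_n\in L^p_0\) and \(\lVert T_n\rVert_p\to0\), then \(R(T_n)\to0\).
\end{lemma}

\begin{proof}
If not, pass to a subsequence with \(R(T_n)\geq\delta>0\) and \(\lVert T_n\rVert_p\leq2^{-n}\). Only the laws matter, so take the \(T_n\) independent. For each \(N\geq0\), the series \(S_N\coloneqq\sum_{n>N}T_n\) converges in \(L^p\), and its sum is centered and independent of \((T_1,\dots,T_N)\). Since \(R\geq0\),
\[
R(S_0)=R(T_1)+\dots+R(T_N)+R(S_N)\geq N\delta
\]
for every \(N\). This is impossible because \(R(S_0)\) is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let Assumption~\ref{ass} hold, and let \(X\in L^p_0\). The variables
\[
X_n\coloneqq X\mathbf 1_{\{|X|\leq n\}}-\E\left[X\mathbf 1_{\{|X|\leq n\}}\right]
\]
are bounded and centered. By dominated and monotone convergence, \(\lVert X-X_n\rVert_p\to0\) and \(\Var(X_n)\to\E[X^2]\in[0,\infty]\).

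Fix \(a>1\) and let \(b\coloneqq a/(a-1)\). Apply Lemma~\ref{lem:split} to \(X=X_n+(X-X_n)\) and to \(X_n/a=X/a+(X_n-X)/a\), and evaluate the bounded terms by Lemma~\ref{lem:bounded}:
\begin{align*}
R(X)&\leq a^2c\Var(X_n)+R\left(b(X-X_n)\right),\\
a^{-2}c\Var(X_n)&\leq R(X)+R\left(\tfrac ba(X_n-X)\right).
\end{align*}
By Lemma~\ref{lem:small}, the last term of each line tends to zero. Therefore
\[
a^{-2}\limsup_{n\to\infty}c\Var(X_n)\leq R(X)\leq a^2\liminf_{n\to\infty}c\Var(X_n),
\]
and letting \(a\downarrow1\) gives
\begin{equation}\label{eq:limit}
R(X)=\lim_{n\to\infty}c\Var(X_n)\qquad\text{for every }X\in L^p_0.
\end{equation}

If \(p\geq2\), this says \(R(X)=c\Var(X)\). If \(p<2\), a variable \(X\) with density \(|x|^{-3}\mathbf 1_{\{|x|\geq1\}}\) lies in \(L^p_0\) and has \(\E[X^2]=\infty\). Its value \(R(X)\) is finite, so \eqref{eq:limit} forces \(c=0\). Then \eqref{eq:limit} gives \(R=0\) on all of \(L^p_0\).

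For the converse, only the monotonicity of variance needs a check. It follows by monotone convergence, since \(x^2\) is the increasing limit of the nonnegative convex functions \(\max_{|s|\leq k}(2sx-s^2)\), each of at most linear growth.
\end{proof}

\section{Arbitrary means and certainty equivalents}

The corollaries follow by centering, as in \cite{W}.

\begin{proof}[Proof of Corollary~\ref{cor:full}]
Let \(\Phi\) be additive and monotone, and let \(h(x)\) be its value at the constant \(x\). A constant is independent of every random variable, so \(h(x+y)=h(x)+h(y)\) and \(\Phi(X)=h(\E[X])+\Phi(X-\E[X])\). Theorem~\ref{thm} identifies the last term. The converse holds because means are additive, laws comparable in convex order have equal means, and variance is additive and monotone.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ce}]
Use Corollary~\ref{cor:full} with \(\Phi=-C\). The condition on constants is equivalent to \(h(x)=-x\).
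\end{proof}

\end{document}
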